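\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title[Multi-solitons for quartic gKdV]{A short proof of the nonexistence of pure multi-solitons for the quartic gKdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u(t)$ be a solution of the quartic (gKdV) equation
$$\partial_t u+\partial_x(\partial_x^2u+u^4)=0,\quad t,x\in\RR,$$
which converges in $H^1$, as $t\to+\infty$, to a sum of $N\geq2$ solitons with speeds $c_N<\dots<c_1=1$. Martel and Merle proved that if $\sum_{j\geq 2}(1-c_j)^2<\frac1{16}$, then $u(t)$ is not a multi-soliton as $t\to-\infty$. Their proof relies on a refined approximate solution and on a virial estimate which is completed numerically.

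We give a shorter proof of the full theorem, which needs neither. We test the equation against one explicit family of functions, and show that the interaction of neighboring solitons creates a pole which is incompatible with the decay of a pure multi-soliton. The sign of the residue is obtained by hand from a three-term recurrence.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}
This paper is about the collision of solitons for the quartic generalized Korteweg--de Vries equation
\be\label{kdv}
\partial_t u+\partial_x(\partial_x^2u+u^4)=0,\quad t,x\in\RR.
\ee
By Kenig, Ponce and Vega \cite{KPV}, data in $H^1$ generate global solutions, higher Sobolev regularity persists, and the mass $\int u^2$ and the energy $E(u)=\int u_x^2-\frac25u^5$ are conserved. The \emph{solitons} are the solutions $Q_c(x-ct-\Delta)$, where $c>0$, $\Delta\in\RR$ and
$$Q_c(x)=c^{\frac13}Q(\sqrt c\,x),\qquad Q(x)=\Big(\frac{5}{2\cosh^2(\frac32x)}\Big)^{\frac13},\qquad Q''+Q^4=Q.$$
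A solution $u(t)$ is an \emph{outgoing multi-soliton} if, for some $N\geq2$, $0<c_N<\dots<c_1$ and $\Delta_j\in\RR$,
\be\label{out}
\lim_{t\to+\infty}\Big\|u(t)-\sum_{j=1}^NQ_{c_j}(\cdot-c_jt-\Delta_j)\Big\|_{H^1}=0.
\ee
It is an \emph{ingoing multi-soliton} if the same holds as $t\to-\infty$, with parameters $N^-$, $c_j^-$, $\Delta_j^-$. It is \emph{pure} if it is both, with no relation assumed between the two sets of parameters.

Martel \cite[Theorem 1]{Ma} proved that each set of parameters determines a unique outgoing multi-soliton, that this solution belongs to $C(\RR,H^s)$ for all $s$, and that for some $\delta_0>0$ and all $s\geq0$,
\be\label{martel}
\forall t\geq0,\quad\Big\|u(t)-\sum_{j=1}^NQ_{c_j}(\cdot-c_jt-\Delta_j)\Big\|_{H^s}\leq C_se^{-\delta_0t}.
\ee
The symmetry $u(t,x)\mapsto u(-t,-x)$ gives the corresponding statement for ingoing multi-solitons.

For the integrable nonlinearities $u^2$ and $u^3$, all multi-solitons are pure (see \cite{Miura}). For \eqref{kdv}, Martel and Merle ruled out pure $2$-solitons when $c_2/c_1$ is close to $0$ \cite{MMa} or to $1$ \cite{MMb}, by describing the whole collision. Mu\~noz \cite{Mu} extended the first result to small solitons for general nonlinearities. In \cite{MM}, Martel and Merle then treated an explicit range of speeds and any number of solitons, by looking only at the tail of the solution for $x\gg1$. This is the result considered here, and we know of no other proof of it. Upper bounds on the tail of multi-solitons were later obtained by C\^ote and Friederich \cite{CF}.

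\subsection{Statement of the result}

\begin{theorem}[Martel and Merle \cite{MM}]\label{th}
Let $N\geq2$ and let $u(t)$ be an outgoing multi-soliton of \eqref{kdv} with speeds $0<c_N<\dots<c_1=1$ and shifts $\Delta_1,\dots,\Delta_N\in\RR$. If
\be\label{speeds}
\sum_{j=2}^N(1-c_j)^2<\frac1{16},
\ee
then $u(t)$ is not an ingoing multi-soliton. Consequently, no pure multi-soliton has such speeds at $+\infty$ or at $-\infty$.
\end{theorem}

The last sentence follows from the first by the symmetry above. To prove the first, suppose that $u(t)$ is pure and satisfies \eqref{speeds}; in particular $c_N>\frac34$. There are three steps.

\medskip\noindent(a) \emph{No slow soliton at $-\infty$} (Section \ref{s:speeds}).
\begin{lemma}\label{le:speeds}
All the ingoing speeds satisfy $c_j^->\frac14$.
\end{lemma}

\noindent(b) \emph{Fast decay on the right} (Section \ref{s:decay}).
\begin{lemma}\label{le:decay}
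There exists $C>0$ such that
\be\label{decay}
\forall t\geq0,\quad\int u^2(t,x)e^{\frac x2}\,dx\leq Ce^{\frac t2}.
\ee
\end{lemma}

\noindent(c) \emph{Obstruction to fast decay} (Sections \ref{s:ode} and \ref{s:tail}).
\begin{proposition}\label{pr:main}
No outgoing multi-soliton with $N\geq 2$ and $\frac34<c_N<\dots<c_1=1$ satisfies \eqref{decay}.
\end{proposition}

Steps (b) and (c) contradict each other, which proves Theorem \ref{th}.

\medskip
Here is the idea of step (c) for $N=2$. Let $w$ be the difference between $u$ and the sum of the solitons. The free wave $e^{\lambda x-\lambda^3t}$ can be corrected near each soliton into an almost solution $\Phi$ of the adjoint linearized equation. For $I(\lambda,t)=\int w\Phi$, one finds
$$\partial_tI=K(\lambda)e^{(\lambda-\lambda^3-\sigma)t}+\hbox{integrable terms},\qquad\sigma=\sqrt{c_2}\,(1-c_2).$$
For small $\lambda>0$, $I$ tends to $0$ as $t\to+\infty$, so that
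$$I(\lambda,0)=-\frac{K(\lambda)}{\sigma-\lambda+\lambda^3}+\hbox{a regular function of }\lambda.$$
The denominator vanishes at some $\lambda<\frac14$, where $K$ is positive. But \eqref{decay} makes $I(\lambda,0)$ holomorphic up to $\lambda=\frac14$. For $N\geq3$, several pairs of solitons may produce the same pole, and we check that their residues have the same sign.

\medskip\noindent{\bf Comments on the proof.}
The plan (a)--(c) is that of \cite{MM}, as are the combination of conservation laws used in (a) and the exponents $\sigma_j$, $\gamma_j$ of Section \ref{s:tail}. Step (b) is a monotonicity argument in the manner of \cite{Kato,MM01}. The difference lies in step (c). The duality argument replaces the construction of an approximate solution and its comparison with $u$. It also needs less from (b), so that no matching of rates is required. The virial estimate and the numerical integration of \cite{MM} are replaced by an induction on the coefficients of a power series and two moment identities. The passage of a tail through a faster soliton, which \cite{MM} estimates as a lower order effect, is kept here at main order, and its sign is determined in Proposition \ref{pr:ode} (iv).

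The function $a$ of Section \ref{s:ode} is the Evans function of Pego and Weinstein \cite{PW}. Its double zero at the origin and its nonvanishing for $\gamma<0$ are due to them, and are reproved below. Bounding ratios in a three-term recurrence is a known way to exclude eigenvalues, see for example \cite{CDGH}. The proof of Lemma \ref{le:rate} follows the compactness and rigidity scheme of \cite{MM01}.

Apart from \cite{KPV}, \eqref{martel} and basic ODE theory, we use one known fact. Set
$$V=4Q^3,\qquad L=-\partial_x^2+1-V,\qquad(f,g)=\int fg.$$
Then $LQ'=0$ and, by Weinstein \cite{We}, $(Lv,v)\gtrsim\|v\|_{H^1}^2$ when $(v,Q)=(v,Q')=0$. Hence, for $v\in H^1$,
\be\label{wein}
(v,Q)=0\ \hbox{ and }\ (Lv,v)=0\quad\Longrightarrow\quad v\in\RR Q'.
\ee
Implicit constants may depend on $u$, but never on $t$ or $x$.

\section{Control of the ingoing speeds}\label{s:speeds}

We prove Lemma \ref{le:speeds}. First, we claim that
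\be\label{sums}
\sum_{j=1}^Nc_j^\alpha=\sum_{j=1}^{N^-}(c_j^-)^\alpha\quad\hbox{for }\alpha=\tfrac16,\ \tfrac76,\ -\tfrac16.
\ee
The first two cases are the conservation of mass and energy, since $\int Q_c^2=c^{1/6}\int Q^2$, $E(Q_c)=c^{7/6}E(Q)$ and $E(Q)=-\frac17\int Q^2\neq0$. For the third, take $\chi\in C_c^\infty(\RR)$ equal to $1$ near $0$, and $T\geq1$. As $u$ is bounded in $H^1$,
$$\frac d{dt}\int u\,\chi\Big(\frac x{T^2}\Big)=\frac1{T^6}\int u\,\chi'''\Big(\frac x{T^2}\Big)+\frac1{T^2}\int u^4\chi'\Big(\frac x{T^2}\Big)=O(T^{-2}).$$
So the values of $\int u\chi(x/T^2)$ at $t=T$ and $t=-T$ differ by $O(T^{-1})$. By \eqref{martel} and the Cauchy--Schwarz inequality, these values tend to $\sum\int Q_{c_j}$ and $\sum\int Q_{c_j^-}$ as $T\to+\infty$. Since $\int Q_c=c^{-1/6}\int Q$, the claim follows.

Now set, with $q=c^{1/3}$,
$$F(c)=c^{\frac76}-4c^{\frac16}+3c^{-\frac16}=q^{-\frac12}(1-q)^2(q^2+2q+3)\geq0.$$
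If $\frac34<c\leq1$, then $q>0.9$ and $1-q\leq(1-c)/2.7$, which gives $F(c)\leq(1-c)^2$. By \eqref{sums} and \eqref{speeds},
$$\sum_jF(c_j^-)=\sum_jF(c_j)<\frac1{16}.$$
If $c\leq\frac14$, then $q<\frac23$ and $F(c)>\frac13$. Thus every $c_j^-$ is larger than $\frac14$.\qed

\section{Weighted decay estimate for pure multi-solitons}\label{s:decay}

We prove Lemma \ref{le:decay}. In this section, $R(t)$ is the sum of the outgoing solitons for $t\geq0$, and of the ingoing solitons for $t<0$. By \eqref{martel}, $n(t)=\|u(t)-R(t)\|_{L^\infty}^3$ is integrable on $\RR$. Distinguishing the cases $|u|\leq2R$ and $|u|>2R$, we get $|u|^5\lesssim R^5+n(t)u^2$.

The function $\rho(x)=(1+e^{-x/2})^{-1}$ satisfies
$$0<\rho'\leq\tfrac12\rho,\qquad\rho'''\leq\tfrac14\rho',\qquad\rho(x)\leq e^{\frac x2}.$$
For $x_0>0$, let $Y(t)=\int u^2(t,x)\rho(x-\frac t4-x_0)\,dx$. By \eqref{kdv},
$$Y'=\int-3u_x^2\rho'+u^2\big(\rho'''-\tfrac14\rho'\big)+\tfrac85u^5\rho'\leq\int|u|^5\rho\leq Cn(t)Y+Ce^{-\frac{x_0}2}k(t),$$
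where $C$ does not depend on $x_0$, and
$$k(t)=e^{\frac38t}\ \hbox{ for }t\geq0,\qquad k(t)=\sum_je^{\frac12(c_j^--\frac14)t}\ \hbox{ for }t<0.$$
By Lemma \ref{le:speeds}, $k$ is integrable at $-\infty$ and $Y(t)\to0$ as $t\to-\infty$. Gronwall's lemma therefore gives $e^{x_0/2}Y(t)\leq Ce^{3t/8}$ for $t\geq0$. Letting $x_0\to+\infty$, we obtain \eqref{decay} from Fatou's lemma.\qed

\section{Construction and signs of adjoint solutions}\label{s:ode}

For $|\gamma|<\frac3{10}$, set
$$\kappa=\sqrt{4-3\gamma^2},\qquad\mu=\frac{\kappa-\gamma}2,\qquad\beta=\frac{\kappa+\gamma}2.$$
Then $1.93<\kappa\leq2$, $\mu-\gamma>\frac12$ and $\beta+\gamma>\frac12$. Changing $\gamma$ into $-\gamma$ exchanges $\mu$ and $\beta$. We study the equation $L\varphi'=(\gamma-\gamma^3)\varphi$, which also reads
\be\label{ode}
(\partial_x-\gamma)(\partial_x-\mu)(\partial_x+\beta)\varphi+V\varphi'=0.
\ee

\begin{proposition}\label{pr:ode}
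For $0<\gamma<\frac3{10}$, there exist a real solution $\varphi_\gamma(x)=e^{\gamma x}h_\gamma(x)$ of \eqref{ode} and real numbers $h_\gamma^\pm$ with the following properties.
\begin{itemize}
\item[(i)] $h_\gamma$ and $h_\gamma^\pm$ extend holomorphically in $\gamma$ to a complex neighborhood of $(0,\frac3{10})$. Locally uniformly in this neighborhood,
$$|\partial_x^m(h_\gamma-h_\gamma^\pm)|\lesssim e^{-\frac{|x|}2}\quad\hbox{for }\pm x\geq0,\ 0\leq m\leq3.$$
\item[(ii)] $\int Ve^{-\mu x}\varphi_\gamma'>0$.
\item[(iii)] $h_\gamma^+>0$.
\item[(iv)] $h_\gamma^->0$ if $\gamma\leq\frac17$.
\end{itemize}
\end{proposition}

\subsection{The solution decaying at $-\infty$}
In the variable $z=(1+e^{-3x})^{-1}\in(0,1)$, we have
$$V=40z(1-z),\qquad\partial_x=D:=3z(1-z)\partial_z.$$
Thus \eqref{ode} has regular singular points at $z=0$ and $z=1$, and no other finite singular point. The exponents $\gamma$, $\mu$, $-\beta$ are distinct and differ by less than $3$. For each of them, say $\nu$, the Frobenius method \cite[Chapter 4]{CL} gives at each end of the line a solution $e^{\nu x}(1+O(e^{-3|x|}))$, which is holomorphic in $\gamma$ near $(-\frac3{10},\frac3{10})$. These expansions can be differentiated in $x$ and are locally uniform in $\gamma$.

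Let $J_\gamma$ be the solution with exponent $\mu$ at $-\infty$. Then $J_\gamma=e^{\mu x}f(z)$, where $f$ is holomorphic for $|z|<1$ and $f(0)=1$. There are holomorphic functions $a$, $b$, real for real $\gamma$, such that
\be\label{jost}
J_\gamma(x)=a(\gamma)e^{\mu x}+b(\gamma)e^{\gamma x}+O(e^{-\beta x})\quad\hbox{as }x\to+\infty.
\ee
For $\gamma=0$, $J_0=10^{-1/3}Q$ and $f=(1-z)^{2/3}$. The next two lemmas give the signs of $b$ and $a$.

\begin{lemma}\label{le:b}
Let $0<\gamma<\frac3{10}$. Then $b(\gamma)>0$. Moreover, $f$ is decreasing and $(1-z)f'+\frac23f$ is nonincreasing on $(0,1)$.
\end{lemma}

\begin{proof}
The equation of $f$ is
$$\partial_z\big(D^2+3\mu D+3\mu^2-1\big)f+\tfrac{40}3(\mu+D)f=0.$$
We write $k=3n$ throughout, and set
$$A(k)=k^2+3\mu k+3\mu^2-1,\qquad B(k)=(k+3)(2k+3+3\mu)-40-\frac{40\mu}k.$$
We have $Dz^n=k(z^n-z^{n+1})$ and
$$(D^2+3\mu D+3\mu^2-1)z^n=A(k)z^n-k(2k+3+3\mu)z^{n+1}+k(k+3)z^{n+2}.$$
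Writing $-f'=\sum_{n\geq1}p_nz^{n-1}$ and $p_0=0$, we find $A(3)p_1=\frac{40}3\mu$ and
\be\label{rec}
A(k+3)\,p_{n+1}=B(k)\,p_n-(k+8)(k-5)\,p_{n-1},\quad n\geq1.
\ee
Note that $A(k)>0$ for $k\geq3$. Let $\epsilon=\frac12(1-\mu)=\frac14(2-\kappa+\gamma)$, so that $0<\epsilon<\frac17$. We claim that
\be\label{ratio}
\forall n\geq1,\quad(k-\epsilon)\,p_{n+1}\geq(k-2)\,p_n>0.
\ee
For $n=1$, this follows from $p_1>0$ and $(3-\epsilon)B(3)-A(6)=\frac43\mu\epsilon$. Let $n\geq2$ and assume \eqref{ratio} for $n-1$. Then $p_n>0$, and \eqref{rec} gives
$$A(k+3)\,p_{n+1}\geq\big[B(k)-(k+8)(k-3-\epsilon)\big]p_n.$$
Substituting $\mu=1-2\epsilon$ and expanding, we have
\begin{multline*}
(k-\epsilon)\big[B(k)-(k+8)(k-3-\epsilon)\big]-(k-2)A(k+3)\\
=\epsilon\Big[(1-7\epsilon)k+18+34\epsilon+\frac{40\mu}k\Big]>0,
\end{multline*}
and \eqref{ratio} is proved. It implies $f'<0$ and
$$\big((1-z)f'+\tfrac23f\big)'=-\tfrac13\sum_{n\geq1}\big(kp_{n+1}-(k-2)p_n\big)z^{n-1}\leq0.$$

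It also implies $p_n\gtrsim n^{-(2-\epsilon)/3}$. Hence, as $x\to+\infty$,
$$-(1-z)f'\gtrsim(1-z)^{\frac{2-\epsilon}3}\gtrsim e^{-(2-\epsilon)x}.$$
On the other hand, \eqref{jost} gives
$$-(1-z)f'=\tfrac13(\mu-\gamma)\,b(\gamma)\,e^{(\gamma-\mu)x}+O(e^{-\kappa x}).$$
Now $2-\epsilon<\kappa$, because $3(2-\kappa)=9\gamma^2/(2+\kappa)<\gamma$. Therefore $b(\gamma)>0$.
\end{proof}

\begin{lemma}\label{le:a}
If $-\frac3{10}<\gamma<0$ or $0<\gamma\leq\frac17$, then $a(\gamma)>0$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Two identities. Let $\xi=2z-1=\tanh(\frac32x)$ and
$$M_i=\int_0^1\xi^iz^{\frac\kappa3}f(z)\,dz,\qquad\ell_0=(5-\kappa)(8+\kappa),\qquad\ell_1=(2-\kappa)(11+\kappa).$$
We claim that
\begin{align}
\ell_0\big[(\kappa+6)M_1-3\gamma M_0\big]+80\gamma M_0&=-6\kappa(\mu-\gamma)a(\gamma),\label{m1}\\
\ell_1\big[(\kappa+9)M_2-3M_0-3\gamma M_1\big]+80\gamma M_1&=-6\kappa(\mu-\gamma)a(\gamma).\label{m2}
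\end{align}
Set $\phi=e^{\gamma x/2}J_\gamma=e^{\kappa x/2}f$ and $\eta=\phi'-\frac32\gamma\phi$. Then \eqref{ode} becomes
$$\eta''-\tfrac14\kappa^2\eta+V\eta=-\gamma V\phi.$$
The functions $e_0=(z(1-z))^{\kappa/6}$ and $e_1=\xi e_0$ satisfy
$$e_i''-\tfrac14\kappa^2e_i+Ve_i=\tfrac1{40}\ell_iVe_i.$$
At $+\infty$, $e_i\sim e^{-\kappa x/2}$ and $\eta=(\mu-\gamma)a(\gamma)e^{\kappa x/2}+O(e^{-\kappa x/2})$. At $-\infty$, both $e_i$ and $\eta$ decay. Green's formula gives
$$\tfrac1{40}\ell_i\int Ve_i\eta+\kappa(\mu-\gamma)a(\gamma)=-\gamma\int Ve_i\phi.$$
To obtain \eqref{m1} and \eqref{m2}, write $\int Ve_i\eta=-\int\phi\,[(Ve_i)'+\frac32\gamma Ve_i]$ and use
\begin{gather*}
(Ve_0)'=-\tfrac12(\kappa+6)\xi\,Ve_0,\qquad(Ve_1)'=\tfrac12\big(3-(\kappa+9)\xi^2\big)Ve_0,\\
Ve_0\phi\,dx=\tfrac{40}3z^{\frac\kappa3}f\,dz.
\end{gather*}

\emph{Step 2.} The sign near $\gamma=0$. The $M_i$ are continuous in $\gamma$. At $\gamma=0$, $z^{\kappa/3}f$ is a positive multiple of $(1-\xi^2)^{2/3}$, so $M_0>0$ and $M_2=\frac3{13}M_0$. As $\gamma\to0$, \eqref{m1} gives $M_1=\frac1{24}\gamma M_0+O(|\gamma|^3+|a|)$, and $\ell_1\sim\frac{39}4\gamma^2$. Inserting this in \eqref{m2}, we get
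$$(12+o(1))\,a(\gamma)=\big(\tfrac92-\tfrac{10}3+o(1)\big)\gamma^2M_0.$$
So $a(\gamma)>0$ for small $\gamma\neq0$. By continuity, it remains to show that $a$ does not vanish in the two intervals.

\smallskip
\emph{Step 3.} Suppose that $\gamma<0$ and $a(\gamma)=0$. Then $J=J_\gamma$ decays exponentially at both ends, and $LJ'=\theta J$ with $\theta=\gamma-\gamma^3\neq0$. Hence $(LJ',J')=0$ and $\theta(J',Q)=-(LJ',Q')=0$. By \eqref{wein}, $\theta J=LJ'=0$, which is absurd.

\smallskip
\emph{Step 4.} Suppose that $0<\gamma\leq\frac17$ and $a(\gamma)=0$. By \eqref{jost}, $f$ and $(1-z)f'$ tend to $0$ as $z\to1$. So Lemma \ref{le:b} gives $f>0$ and $(1-z)f'+\frac23f\geq0$. We multiply the last inequality by $12z^{1+\kappa/3}(1-z)$ and integrate by parts:
\be\label{m3}
(\kappa+11)M_2\leq(5-\kappa)M_0+2(\kappa+3)M_1.
\ee
Here $1.98<\kappa<2$, and thus $30<\ell_0<30.14$. By \eqref{m1},
$$M_1=\gamma qM_0,\quad\hbox{where}\quad0<q=\frac{3-80/\ell_0}{\kappa+6}<\frac1{23}.$$
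Since $3\gamma^2=(2-\kappa)(2+\kappa)$, \eqref{m2} yields
$$11\frac{M_2}{M_0}\geq(\kappa+9)\frac{M_2}{M_0}\geq3-\frac{80(2+\kappa)}{3(11+\kappa)}\,q\geq3-\frac{320}{39\cdot23}>2.64.$$
So $M_2/M_0>0.24$. But \eqref{m3} yields $M_2/M_0\leq(3.02+\frac{10}{161})/12.98<0.24$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{pr:ode}}
Let $\theta=\gamma-\gamma^3$. Since $V$ is even, both $\psi_1(x)=J_{-\gamma}'(x)$ and $\psi_2(x)=J_\gamma'(-x)$ solve
$$\psi'''+((V-1)\psi)'=\theta\psi.$$
Define $\varphi_\gamma=\psi_1'\psi_2-\psi_1\psi_2'$. Then $\varphi_\gamma''+(V-1)\varphi_\gamma=\psi_1''\psi_2'-\psi_1'\psi_2''$, and the derivative of the right-hand side is $(V'-\theta)\varphi_\gamma$. Thus $\varphi_\gamma$ solves \eqref{ode}. Using \eqref{jost} for $\pm\gamma$, together with $\beta+\mu=\kappa$ and $\beta-\mu=\gamma$, we find
\begin{align*}
\varphi_\gamma&=\beta\mu\kappa\,a(-\gamma)e^{\gamma x}+O(e^{-\beta x})&&\hbox{as }x\to+\infty,\\
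\varphi_\gamma&=\beta\mu\kappa\,a(\gamma)e^{\gamma x}+\beta\gamma(\beta+\gamma)b(\gamma)e^{\mu x}+O(e^{2\beta x})&&\hbox{as }x\to-\infty.
\end{align*}
This gives (i) with $h_\gamma^\pm=\beta\mu\kappa\,a(\mp\gamma)$. Then (iii) and (iv) follow from Lemma \ref{le:a}. Finally, by \eqref{ode},
$$\int Ve^{-\mu x}\varphi_\gamma'=-\Big[e^{-\mu x}(\partial_x-\gamma)(\partial_x+\beta)\varphi_\gamma\Big]_{-\infty}^{+\infty}=(\mu-\gamma)\kappa\beta\gamma(\beta+\gamma)\,b(\gamma),$$
which is positive by Lemma \ref{le:b}.\qed

\section{Obstruction to fast decay for outgoing multi-solitons}\label{s:tail}

In this section, $u(t)$ is an outgoing multi-soliton with $\frac34<c_N<\dots<c_1=1$, and $t\geq0$. Set
$$y_j=c_jt+\Delta_j,\quad R_j=Q_{c_j}(x-y_j),\quad R=\sum_jR_j,\quad U=4\sum_jR_j^3,\quad w=u-R.$$
Then
\be\label{eqw}
\partial_tw+\partial_x(\partial_x^2w+Uw)=-\partial_x(S+G),
\ee
where
$$S=R^4-\sum_jR_j^4,\qquad G=(4R^3-U)w+6R^2w^2+4Rw^3+w^4.$$
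For $1\leq j\leq N-1$, let $\sigma_j=\sqrt{c_{j+1}}\,(c_j-c_{j+1})$, and let $\sigma_0$ be the smallest of these numbers. Since $|\partial_x^mR_j|\lesssim R_j\lesssim e^{-\sqrt{c_j}|x-y_j|}$, we have
\be\label{pairs}
R_jR_k\lesssim e^{-\sigma_0t}\quad\hbox{for }j\neq k.
\ee

\subsection{Rate of convergence}

\begin{lemma}\label{le:rate}
For all $t\geq0$, $\|w(t)\|_{H^1}\lesssim e^{-\sigma_0t}$.
\end{lemma}

\begin{proof}
Let $m(t)=\|w(t)\|_{H^1}$ and $g=-\partial_x(S+G)$. By \eqref{pairs} and \eqref{martel},
\be\label{g}
\|g(t)\|_{H^1}\lesssim e^{-\sigma_0t}+\|w(t)\|_{H^2}^2\lesssim e^{-\sigma_0t}+m(t)\|w(t)\|_{H^3}.
\ee
Suppose that $e^{\sigma_0T_n}m(T_n)\to+\infty$ for some $T_n\to+\infty$. Fix $0<\delta<\min(\delta_0,\sigma_0)$, and let $t_n$ be a point where $e^{\delta t}m(t)$ attains its maximum on $[T_n,+\infty)$. Then $e^{\sigma_0t_n}m(t_n)\to+\infty$ as well. For $\tau\geq0$, define
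$$w_n(\tau)=\frac{w(t_n+\tau)}{m(t_n)},\qquad g_n(\tau)=\frac{g(t_n+\tau)}{m(t_n)}.$$
By the choice of $t_n$ and \eqref{g}, there is a sequence $\epsilon_n\to0$ such that
$$\|w_n(0)\|_{H^1}=1,\qquad\|w_n(\tau)\|_{H^1}\leq e^{-\delta\tau},\qquad\|g_n(\tau)\|_{H^1}\leq\epsilon_ne^{-\delta\tau}.$$

Fix $j$. The functions $w_n(\tau,\cdot+y_j(t_n+\tau))$ are bounded in $H^1$, and their time derivatives are bounded in $H^{-2}$. By Ascoli's theorem, a subsequence converges in $C_{\rm loc}([0,+\infty),L^2_{\rm loc})$. The limit $v$ satisfies
$$\partial_\tau v=\partial_x\big(-\partial_x^2v+c_jv-4Q_{c_j}^3v\big),\qquad\|v(\tau)\|_{H^1}\leq e^{-\delta\tau}.$$
We claim that $v=0$. By scaling, we may take $c_j=1$. After mollifying in $\tau$, we may assume that $v$ is smooth in $\tau$ with values in $H^1$, and then with values in $H^3$ by the equation. The quantities $(v,Q)$ and $(Lv,v)$ are then constant and tend to $0$, so they vanish. By \eqref{wein}, $Lv=0$. Thus $v$ does not depend on $\tau$, and $v=0$.

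Since this holds for each $j$, along a subsequence
$$\Theta_n(\tau):=\int U(t_n+\tau)\,w_n^2(\tau)\,dx\to0\quad\hbox{for every }\tau\geq0.$$
Also, $\Theta_n(\tau)\lesssim e^{-2\delta\tau}$. Now \eqref{eqw} gives
$$\frac d{dt}\int\big(w_x^2+w^2-Uw^2\big)=-\int(U_t+U_x)w^2+2\int\big(w_xg_x+wg-Uwg\big),$$
and $|U_t|+|U_x|\lesssim U$. Integrating over $[t_n,+\infty)$ and dividing by $m(t_n)^2$, we obtain
$$1\lesssim\Theta_n(0)+\int_0^\infty\Theta_n(\tau)\,d\tau+\epsilon_n\to0,$$
a contradiction.
\end{proof}

\subsection{The critical exponent}
Set $\theta_j(\lambda)=\lambda(c_j-\lambda^2)$. For $1\leq j\leq N-1$, define $\gamma_j>0$ by
\be\label{gammaj}
\gamma_j^2+\gamma_j\sqrt{c_{j+1}}+c_{j+1}=c_j,\quad\hbox{so that}\quad\theta_j(\gamma_j)=\sigma_j,
\ee
and let $\gamma_*=\min_j\gamma_j$. Since $\gamma_j+\sqrt{c_{j+1}}\geq\sqrt{c_j}$, we have $c_j-c_{j+1}\geq\gamma_j\sqrt{c_j}$. It follows that $\gamma_j<\frac12$ and
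\be\label{num}
\gamma_*\leq\gamma_1<\tfrac14,\qquad c_j-c_{j+1}>\tfrac56\gamma_*,\qquad\sigma_0>\tfrac34\gamma_*.
\ee
It also follows that $\sqrt{c_j}-\sqrt{c_{j+1}}\geq\frac12\gamma_*$, so $\sqrt{c_{l+2}}\leq\sqrt{c_l}-\gamma_*$. Hence
\be\label{range}
\frac{\gamma_*}{\sqrt{c_l}}<\frac3{10}\ \hbox{ for all }l,\qquad\frac{\gamma_*}{\sqrt{c_l}}<1-\frac{\sqrt3}2<\frac17\ \hbox{ for }l\leq N-2.
\ee
Each $\theta_j$ is increasing on $[0,\frac12]$. Therefore $\theta_j(\gamma_*)\leq\sigma_j$, with equality if and only if $\gamma_j=\gamma_*$. Moreover,
\be\label{nonres}
\theta_j(\gamma_*)<\sqrt{c_k}\,|c_j-c_k|\quad\hbox{for }k\neq j,\ j+1.
\ee
Indeed, if $k>j+1$, the right-hand side exceeds $\sigma_j$, because $\sqrt c\,(c_j-c)$ decreases for $c>\frac13$. If $k<j$, it exceeds $\sigma_{j-1}\geq\theta_{j-1}(\gamma_*)>\theta_j(\gamma_*)$.

\subsection{Duality. Proof of Proposition \ref{pr:main}}
Assume \eqref{decay}. The same bound then holds for $w$, and H\"older's inequality gives
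\be\label{weight}
\int w^2e^{rx}\lesssim e^{rt}\quad\hbox{for }0\leq r\leq\tfrac12.
\ee

\noindent\emph{Step 1.} The test function.
Let $\lambda$ vary in a small complex disc centered at a point of $(0,\gamma_*]$, and set $r=\operatorname{Re}\lambda$. We take the disc so small that $0<r<\frac14$, $\operatorname{Re}\lambda^3>0$, and Proposition \ref{pr:ode} (i) applies to each $\lambda_j:=\lambda/\sqrt{c_j}$. All the estimates below are uniform on this disc. Define
$$H_j=h_{\lambda_j}\big(\sqrt{c_j}(x-y_j)\big),\qquad\Phi_j=e^{\lambda x-\lambda^3t}H_j,\qquad\Phi=e^{\lambda x-\lambda^3t}\prod_{j=1}^NH_j.$$
With $\varphi_j(y)=\varphi_{\lambda_j}(\sqrt{c_j}\,y)$, we have $\Phi_j=e^{\lambda\Delta_j+\theta_j(\lambda)t}\varphi_j(x-y_j)$. So \eqref{ode} gives
\be\label{adj}
\partial_t\Phi_j+\partial_x^3\Phi_j+4R_j^3\partial_x\Phi_j=0.
\ee
Let $\omega_j=e^{-\frac25|x-y_j|}$. Then $H_j$ is bounded, its derivatives are $O(\omega_j)$, and $R_j\lesssim\omega_j^2$. In particular, $|\Phi|+|\Phi_x|\lesssim e^{rx}$. By \eqref{num},
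\be\label{omega}
\int\omega_j\omega_k\,e^{rx}\lesssim e^{(r-\frac13\gamma_*)t}\quad\hbox{for }j\neq k.
\ee

Set $I(\lambda,t)=\int w\Phi$. We use Lemma \ref{le:rate} for $x<2t$, and \eqref{weight} with exponent $\frac12$ for $x>2t$. The Cauchy--Schwarz inequality gives
\be\label{Ibound}
\int|w|e^{rx}\lesssim e^{(2r-\sigma_0)t}+e^{(2r-\frac14)t}.
\ee
Thus $I$ is holomorphic in $\lambda$, and $I(\lambda,t)\to0$ as $t\to+\infty$ when $\lambda>0$ is small. Testing \eqref{eqw} against $\Phi\chi(x/n)$, with $\chi$ as in Section \ref{s:speeds}, and letting $n\to\infty$, we get
\be\label{dI}
\partial_tI=\int w\,(\Phi_t+\Phi_{xxx}+U\Phi_x)+\int G\Phi_x+\int S\Phi_x.
\ee

\smallskip\noindent\emph{Step 2.} Error terms.
Call a term \emph{negligible} if it is $O(e^{-\delta t})$ for some $\delta>0$, after shrinking the disc if necessary. Since $\sigma_0>\frac34\gamma_*$, both $e^{(r-2\sigma_0)t}$ and $e^{(r-\sigma_0-\gamma_*/3)t}$ are negligible.

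Expand $\Phi_t+\Phi_{xxx}+U\Phi_x$ by the Leibniz rule and use \eqref{adj}. Each remaining term contains either derivatives of two different factors $H_j$, $H_k$, or a product $R_j^3\partial_xH_k$ with $j\neq k$. It is therefore $O(\omega_j\omega_ke^{rx})$. As $\|w\|_{L^\infty}\lesssim e^{-\sigma_0t}$, \eqref{omega} shows that the first integral in \eqref{dI} is negligible.

By \eqref{pairs} and Lemma \ref{le:rate}, $|G|\lesssim e^{-2\sigma_0t}(R+w^2)$. By \eqref{weight}, the second integral is negligible.

In $S$, any monomial not of the form $R_j^3R_k$ is a product of two pairs, each with distinct indices. It is thus $O(e^{-\sigma_0t}\omega_j\omega_k)$ for some $j\neq k$, and its contribution is negligible.

We are left with the terms $4\int R_j^3R_k\Phi_x$, $j\neq k$. For $l<j$, Proposition \ref{pr:ode} (i) and \eqref{num} give, for all $x$,
$$|H_l-h_{\lambda_l}^-|+|\partial_xH_l|\lesssim e^{\frac25(x-y_l)}\lesssim e^{-\frac13\gamma_*t}\omega_j^{-1}.$$
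For $l>j$, the same final bound holds with $h_{\lambda_l}^+$ in place of $h_{\lambda_l}^-$. Hence
$$|\Phi_x-\alpha_j\partial_x\Phi_j|\lesssim e^{-\frac13\gamma_*t}\omega_j^{-1}e^{rx},\quad\hbox{where}\quad\alpha_j(\lambda)=\prod_{l<j}h_{\lambda_l}^-\prod_{l>j}h_{\lambda_l}^+.$$
Since $R_j^3R_k\omega_j^{-1}\lesssim e^{-\sigma_0t}R_j$, replacing $\Phi_x$ by $\alpha_j\partial_x\Phi_j$ causes a negligible error.

\smallskip\noindent\emph{Step 3.} Main terms.
Up to negligible terms, $\partial_tI$ is now the sum over $j\neq k$ of
$$\alpha_je^{\lambda\Delta_j+\theta_j(\lambda)t}\int4Q_{c_j}^3(y)\,\varphi_j'(y)\,Q_{c_k}(y+y_j-y_k)\,dy,$$
where $|Q_{c_j}^3\varphi_j'|\lesssim e^{-\frac94|y|}$. This integral is $O(e^{-\sqrt{c_k}|c_j-c_k|t})$. By \eqref{nonres}, the terms with $k\neq j+1$ are negligible. For $k=j+1$, we use
$$Q_c(y)=(10c)^{\frac13}e^{-\sqrt c\,y}+O(e^{-2\sqrt c\,y}),\quad y\in\RR.$$
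The remainder contributes $O(|e^{(\theta_j(\lambda)-2\sigma_j)t}|)$, which is negligible. We conclude that
\be\label{final}
\partial_tI(\lambda,t)=\sum_{j=1}^{N-1}K_j(\lambda)e^{(\theta_j(\lambda)-\sigma_j)t}+\mathcal E(\lambda,t),
\ee
where $\mathcal E$ is negligible and
$$K_j(\lambda)=(10c_{j+1})^{\frac13}e^{\lambda\Delta_j-\sqrt{c_{j+1}}(\Delta_j-\Delta_{j+1})}\,\alpha_j(\lambda)\int4Q_{c_j}^3e^{-\sqrt{c_{j+1}}\,y}\varphi_j'\,dy.$$
Both $K_j$ and $\mathcal E$ are holomorphic in $\lambda$. We claim that
\be\label{Kpos}
\gamma_j=\gamma_*\quad\Longrightarrow\quad K_j(\gamma_*)>0.
\ee
First, $\alpha_j(\gamma_*)>0$ by \eqref{range} and Proposition \ref{pr:ode} (iii)--(iv), since $l<j$ implies $l\leq N-2$. Second, for $\gamma=\gamma_j/\sqrt{c_j}$, \eqref{gammaj} says that $\mu=\sqrt{c_{j+1}/c_j}$. So the integral in $K_j(\gamma_*)$ equals $c_j\int Ve^{-\mu x}\varphi_\gamma'$, which is positive by Proposition \ref{pr:ode} (ii).

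\smallskip\noindent\emph{Step 4.} Conclusion.
Let $\Omega$ be the union of the discs chosen above. It is a connected open set containing $(0,\gamma_*]$, on which
$$\Psi(\lambda)=I(\lambda,0)+\int_0^\infty\mathcal E(\lambda,t)\,dt$$
is holomorphic. For small $\lambda>0$, we integrate \eqref{final} over $[0,+\infty)$. Since $I(\lambda,t)\to0$, we obtain
$$\Psi(\lambda)=\sum_{j=1}^{N-1}\frac{K_j(\lambda)}{\theta_j(\lambda)-\sigma_j}.$$
Both sides are meromorphic on $\Omega$, so they coincide there. The left-hand side is regular at $\gamma_*$. The residue of the right-hand side at $\gamma_*$ is
$$\sum_{j\,:\,\gamma_j=\gamma_*}\frac{K_j(\gamma_*)}{c_j-3\gamma_*^2},$$
which is positive by \eqref{Kpos} and \eqref{num}. This contradiction proves Proposition \ref{pr:main}, and with it Theorem \ref{th}.\qed

\begin{thebibliography}{99}

\bibitem{CL} E. A. Coddington and N. Levinson, \emph{Theory of ordinary differential equations}, McGraw-Hill, 1955.

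\bibitem{CDGH} O. Costin, R. Donninger, I. Glogi\'c and M. Huang, On the stability of self-similar solutions to nonlinear wave equations, Comm. Math. Phys. 343 (2016); arXiv:1502.06280.

\bibitem{CF} R. C\^ote and X. Friederich, Spatial decay of multi-solitons of the generalized Korteweg--de Vries and nonlinear Schr\"odinger equations, arXiv:2203.16919.

\bibitem{Kato} T. Kato, On the Cauchy problem for the (generalized) Korteweg--de Vries equation, Adv. Math. Suppl. Stud. 8 (1983), 93--128.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, Well-posedness and scattering results for the generalized Korteweg--de Vries equation via the contraction principle, Comm. Pure Appl. Math. 46 (1993), 527--620.

\bibitem{Ma} Y. Martel, Asymptotic $N$-soliton-like solutions of the subcritical and critical generalized Korteweg--de Vries equations, Amer. J. Math. 127 (2005), 1103--1140.

\bibitem{MM01} Y. Martel and F. Merle, Asymptotic stability of solitons for subcritical generalized KdV equations, Arch. Ration. Mech. Anal. 157 (2001), 219--254.

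\bibitem{MMa} Y. Martel and F. Merle, Description of two soliton collision for the quartic gKdV equation, Ann. of Math. 174 (2011), 757--857.

\bibitem{MMb} Y. Martel and F. Merle, Inelastic interaction of nearly equal solitons for the quartic gKdV equation, Invent. Math. 183 (2011), 563--648.

\bibitem{MM} Y. Martel and F. Merle, On the nonexistence of pure multi-solitons for the quartic gKdV equation, Int. Math. Res. Not. (2015); arXiv:1409.7876.

\bibitem{Miura} R. M. Miura, The Korteweg--de Vries equation: a survey of results, SIAM Review 18 (1976), 412--459.

\bibitem{Mu} C. Mu\~noz, On the inelastic 2-soliton collision for gKdV equations with general nonlinearity, Int. Math. Res. Not. (2010); arXiv:0903.1240.

\bibitem{PW} R. L. Pego and M. I. Weinstein, Eigenvalues, and instabilities of solitary waves, Philos. Trans. Roy. Soc. London Ser. A 340 (1992), 47--94.

\bibitem{We} M. I. Weinstein, Modulational stability of ground states of nonlinear Schr\"odinger equations, SIAM J. Math. Anal. 16 (1985), 472--491.

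\end{thebibliography}

\end{document}
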